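\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\B{\mathcal B}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\O{\mathcal O}
\def\M{\mathcal M}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\QQ{\mathbb Q}
\def\TT{\mathbb T}
\def\sT{\mathsf T}
\def\sA{\mathsf A}
\def\lan{\langle}
\def\ran{\rangle}
\def\ev{\operatorname{ev}}
\def\Exp{\operatorname{Exp}}
\def\rk{\operatorname{rank}}
\def\vir{\mathrm{vir}}

\begin{document}

\title[Quantum K-theory of Fano manifolds]{Quantum K-Theory of Fano Manifolds\\ and the Failure of Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The small quantum K-product of a flag manifold is known to be polynomial in Novikov's variables. We prove that this finiteness property does not extend to Fano manifolds. It fails for every blow-up of a projective space along a smooth center of codimension two, and for some complete intersections, such as cubic sevenfolds. A del Pezzo surface has finite quantum K-theory if and only if it is $\PP^2$ or $\PP^1\times\PP^1$. A projective toric manifold has finite equivariant quantum K-theory if and only if it is a product of projective spaces. The result on blow-ups rests on a closed formula for the small J-function of an exceptional curve.
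\end{abstract}

\maketitle

\section{Introduction}

The small quantum cohomology of a Fano manifold is defined over polynomials in Novikov's variables, since three-point Gromov--Witten (GW) invariants of large degree vanish for dimension reasons. In the quantum K-theory of A.~Givental~\cite{WDVV} and Y.-P.~Lee~\cite{Lee}, intersection numbers are replaced with holomorphic Euler characteristics, and the dimension argument is lost. The product of two classes $a,b\in K(X)$ is a power series
\[
a\star b=\sum_{\beta}Q^\beta\,(a\star b)_\beta,\qquad (a\star b)_\beta\in K(X),
\]
indexed by the effective curve classes. One says that the quantum K-theory of $X$ is {\em finite} if each of these series has only finitely many non-zero terms.

Finiteness was proved for grassmannians by A.~Buch and L.~Mihalcea~\cite{BM}, and for cominuscule and other homogeneous spaces of Picard rank one in their work with P.-E.~Chaput and N.~Perrin~\cite{BCMP1,BCMP2}. H.~Iritani, T.~Milanov and V.~Tonita~\cite{IMT} verified it for the manifold of flags in~$\CC^3$. It was then established for $G/B$ by S.~Kato~\cite{Kato}, and for all $G/P$, torus-equivariantly, by D.~Anderson, L.~Chen and H.-H.~Tseng~\cite{ACT}.

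These results leave open whether finiteness holds for all Fano manifolds, as it does in cohomology. Polynomial relations are known in the quantum K-rings of some non-homogeneous targets: complete intersections of low degree~\cite{GT,HK}, Milnor hypersurfaces~\cite{KLS}, and, after a deformation of the product, toric varieties~\cite{GW}. However, such relations do not express a basis of the classical K-ring in terms of the generators, and so they do not decide the question. To our knowledge, finiteness has not been shown to fail for any Fano manifold.

In this paper we answer the question in the negative, and we determine exactly when finiteness holds for del Pezzo surfaces and, in the equivariant theory, for toric manifolds.

In Section~\ref{Sec2} we recall a formula which writes each structure constant as a single GW-invariant.

In Section~\ref{Sec3} we find the small J-function of the total space of $\O(-1)\to\PP^1$. The familiar $q$-hypergeometric series of this space represents GW-invariants with a non-zero input, whereas the small product requires the input to be zero. We pass to a convex presentation of the same space, and then cancel the input exactly by one of Givental's finite-difference symmetries~\cite{perm8}.

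In Section~\ref{Sec4} we evaluate this J-function at a special value of $q$. The value computes the contribution of multiple covers of the exceptional curve attached to a transversal curve.

In Section~\ref{Sec5} we deduce that finiteness fails for a large class of blow-ups in codimension two (Theorem~\ref{thm:blowup}). In particular, it fails for all del Pezzo surfaces other than $\PP^2$ and $\PP^1\times\PP^1$.

In Section~\ref{Sec6} we use fixed point localization to prove a converse of the theorem of~\cite{ACT} in the toric case: the equivariant theory is finite only for products of projective spaces (Theorem~\ref{thm:toric}).

In Section~\ref{Sec7} we turn to Picard rank one, and find both finite and infinite examples among non-homogeneous Fano complete intersections (Theorem~\ref{thm:ci}). We do not classify all complete intersections, nor do we classify toric manifolds of dimension $\geq3$ in the non-equivariant theory.

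The simplest example is the plane blown up at one point. Let $E$ be the exceptional curve, $F$ the proper transform of a line through the point, and $h$ the class of the structure sheaf of a general line. We will see that
\[
\rk\,(h\star h)_{F+dE}=1\qquad\text{for all } d\geq2 .
\]
For $d=2$ this can be tested directly. A curve of class $F+2E$ through a general point consists of a fiber $F$ and a double cover of $E$ attached to it. Such curves form an unobstructed unirational two-dimensional family, and its structure sheaf has Euler characteristic~$1$. For larger $d$ the family carries an obstruction bundle of rank $d-2$, and our main computation shows that this does not change the answer.

\section{Structure constants}\label{Sec2}

Let $X$ be a complex projective manifold and $K(X)$ its topological $K^0$-group with rational coefficients. We denote by $X_{0,m,\beta}$ the moduli stack of genus-0 stable maps, by $L_i$ its universal cotangent lines, and by $\lan\,\cdots\ran_{0,m,\beta}$ the Euler characteristics defined by the virtual structure sheaf $\O^{\vir}$ of~\cite{Lee}. The universal curve and the universal map are always denoted by $\pi$ and $f$. We put
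\[
\lambda(V):=\sum_k(-1)^k\textstyle\bigwedge^kV,\qquad (x;q)_d:=\displaystyle\prod_{m=0}^{d-1}(1-xq^m).
\]

Define the operator series $\sT$ by
\[
\chi\big(X;\sT(a)\,c\big)=\chi(X;ac)+\sum_{\beta\neq0}Q^\beta\Big\lan a,\frac{c}{1-qL}\Big\ran_{0,2,\beta}.
\]
Its coefficients are rational functions of $q$. Their expansions at $q=\infty$ are obtained by replacing $1/(1-qL)$ with $-\sum_{k>0}q^{-k}L^{-k}$, so that $\sT|_{q=\infty}$ is the identity. We call $J:=\sT(1)$ the {\em small J-function}. The same notation applies in the torus-equivariant theory.

The following formula is known. Since $L_3$ is the line bundle of the boundary divisor separating the third marked point from the other two, it is equivalent to the inclusion--exclusion formula of~\cite[Section~5]{BM}.

\begin{Proposition}\label{prop:constants}
For all $a,b,c$ and $\beta$, equivariantly or not,
\[
\chi\big(X;(a\star b)_\beta\,c\big)=\big\lan a,b,cL^{-1}\big\ran_{0,3,\beta}.
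\]
\end{Proposition}

\begin{proof}
In the big quantum K-theory, $\sT$ satisfies the differential equation $(1-q)\partial_a\sT=\sT\circ(a\star)$, see~\cite{WDVV,Lee} and~\cite[Section~2]{IMT}. At the origin of the parameter space it reads
\[
(1-q)\sum_\beta Q^\beta\Big\lan a,b,\frac{c}{1-qL}\Big\ran_{0,3,\beta}=\chi\big(X;\sT(a\star b)\,c\big).
\]
Now let $q\to\infty$.
\end{proof}

\section{The small J-function of an exceptional curve}\label{Sec3}

Let the two-dimensional torus act on $\CC^2$ so that the coordinate functions have characters $\Lambda_1$ and~$\Lambda_2$. On the exceptional curve $\PP^1$ of the blow-up of the origin, write the tautological sequence as
\begin{equation}\label{eq:taut}
0\to U^{-1}\to\CC^2\to P^{-1}\to0 .
\end{equation}
Thus $U=\O(1)$ is the conormal bundle of the curve, and in its equivariant K-ring
\[
U+P=\Lambda_1+\Lambda_2,\qquad UP=\Lambda_1\Lambda_2 .
\]
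For $d>0$, the smooth stack $\M_d:=\PP^1_{0,1,d}$ carries the dual obstruction bundle
\[
\E_d:=\big(R^1\pi_*f^*U^{-1}\big)^\vee
\]
of rank $d-1$. The small J-function of the blown-up plane is
\[
J^{\rm loc}:=1+(1-U)\sum_{d>0}Q^d\,\ev_*\frac{\lambda(\E_d)}{(1-q)(1-qL)} .
\]
Let the Adams operations $\Psi^k$ raise each of $q,Q,\Lambda_j,P,U$ to the $k$th power, and put $\Exp(g):=\exp\sum_{k>0}\Psi^k(g)/k$.

\begin{Theorem}\label{thm:J}
We have
\begin{equation}\label{eq:J}
J^{\rm loc}=\Exp\Big(\frac{Q^2\Lambda_1\Lambda_2-QU}{1-q}\Big)\,
\sum_{d\geq0}Q^d\,\frac{(qP;q)_d\,(QP;q)_d}{(qP/\Lambda_1;q)_d\,(qP/\Lambda_2;q)_d}.
\end{equation}
\end{Theorem}

The proof uses the permutation-equivariant quantum K-theory of $\PP^1$ twisted by the Euler class of the convex bundle $P^{-1}$. Here is what we need from it. The ground ring is $R=\QQ[\Lambda_1^{\pm},\Lambda_2^{\pm}][[Q]]$. Let $\K_-$ be the space of $Q$-series whose coefficients are rational functions of $q$, regular at $q=0$ and vanishing at $q=\infty$. The big J-function of the theory assigns to an {\em input} $\mathbf t(q)$, which is a $Q$-series of Laurent polynomials, an element of $1-q+\mathbf t(q)+\K_-$. Its value at $\mathbf t=0$ is $(1-q)J^{\rm tw}$, where
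\[
J^{\rm tw}=1+\frac1{1-P}\sum_{d>0}Q^d\,\ev_*\frac{\lambda\big((\pi_*f^*P^{-1})^\vee\big)}{(1-q)(1-qL)} .
\]
We quote two results.

\smallskip
(i) {\em The series $(1-q)\sum_{d\geq0}I_dQ^d$, where}
\[
I_d=\frac{(qP;q)_d}{(qP/\Lambda_1;q)_d\,(qP/\Lambda_2;q)_d},
\]
{\em is a value of the big J-function.} This is the quantum Lefschetz theorem, see~\cite{perm5}, \cite[Theorem~3]{perm11}, or the case ${\rm Gr}_{1,2}$ of~\cite[Theorem~6.1]{GY}. The character by which a circle scales the fibers in these references is absorbed here into $P$ and $\Lambda_j$.

\smallskip
(ii) {\em For any $s_0,s_1\in QR$, the series}
\[
(1-q)\sum_{d\geq0}I_dQ^d\,\Exp\Big(\frac{s_0+s_1Pq^d}{1-q}\Big)
\]
{\em is a value of the big J-function as well.} This is Givental's explicit reconstruction theorem~\cite[Theorem~2]{perm8}, applied to the finite-difference operator $s_0+s_1Pq^{Q\partial_Q}$ (as it is for the untwisted~$\PP^1$ in Example~2 there). For the twisted theory see the remark after Theorem~3 in~\cite{perm11}, or~\cite[Theorem~4.1 and Remark~4.2]{GY}. The parameters $s_0,s_1$ are first taken to be independent variables and are specialized afterwards, which is why they may depend on $Q$.

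\begin{proof}[Proof of Theorem~\ref{thm:J}]
For $d>0$, the sequence~\eqref{eq:taut} gives
\[
0\to\CC^2\to\pi_*f^*P^{-1}\to\E_d^\vee\to0 .
\]
Since $(1-\Lambda_1)(1-\Lambda_2)=(1-U)(1-P)$, it follows that $J^{\rm tw}=J^{\rm loc}$.

Apply (ii) with
\[
s_1=Q,\qquad s_0=Q^2\Lambda_1\Lambda_2-Q(\Lambda_1+\Lambda_2).
\]
Then $s_0+s_1P=Q^2\Lambda_1\Lambda_2-QU$, and
\[
\Exp\Big(\frac{s_0+s_1Pq^d}{1-q}\Big)=\Exp\Big(\frac{s_0+s_1P}{1-q}\Big)\,(QP;q)_d .
\]
Therefore, denoting the right-hand side of~\eqref{eq:J} by $\widetilde J$, we find that $(1-q)\widetilde J$ is a value of the big J-function. It remains to show that the input of this value is zero.

The coefficients of $\widetilde J$ are regular at $q=0$. At $q=\infty$, in each order in $Q$, the exponential factor is
\[
1+\frac{Q^2\Lambda_1\Lambda_2-QU}{1-q}+O(q^{-2}).
\]
The $d$th term of the sum has degree $\binom{d+1}2+\binom d2-2\binom{d+1}2=-d$ in $q$. Thus the terms with $d\geq2$ are $O(q^{-2})$, while the term with $d=1$ equals
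\[
\frac{Q(1-qP)(1-QP)}{(1-q)(1-qP/U)}=\frac{QU-Q^2\Lambda_1\Lambda_2}{1-q}+O(q^{-2}).
\]
The terms of order $q^{-1}$ cancel in the product. Hence $(1-q)\widetilde J\in1-q+\K_-$, and $\widetilde J=J^{\rm tw}$.
\end{proof}

\begin{Remark}
The series in (i) is not itself the small J-function: its input is $QU$. So the case ${\rm Gr}_{1,2}$ is an exception to~\cite[Corollary~6.2]{GY}, which we do not use.
\end{Remark}

\section{Multiple covers attached to a transversal curve}\label{Sec4}

When a cover $f\colon D\to\PP^1$ is attached at its marked point $\nu$ to a curve transversal to the exceptional one, the smoothing of the node cancels one of the obstructions. The remaining ones are described by $f^*U^{-1}(\nu)$. We claim that for every point of $\M_d$
\begin{equation}\label{eq:H0}
H^0\big(D;f^*U^{-1}(\nu)\big)=0\qquad\text{when } d\geq2 .
\end{equation}
To see this, root the tree $D$ at the component $D_0$ containing $\nu$, and argue by induction from the leaves. Suppose that a section vanishes on the $k$ children of a component of degree $m$. If this component is not $D_0$, the section restricts to a section of $\O(-m-k)$, and $m+k>0$ by stability. On $D_0$ it restricts to a section of $\O(1-m-k)$. There $m+k\geq2$, because $m=0$ forces $k\geq2$, and $k=0$ forces $m=d$. This proves~\eqref{eq:H0}.

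Consequently, for $d\geq2$ the sheaf $\E'_d:=\big(R^1\pi_*f^*U^{-1}(\nu)\big)^\vee$ is a vector bundle of rank $d-2$, and there is an exact sequence
\begin{equation}\label{eq:Eprime}
0\to\E'_d\to\E_d\to L\otimes\ev^*U\to0 .
\end{equation}
Let $\B_d\subset\M_d$ be the fiber of $\ev$ over a torus-fixed point. It is a smooth proper stack of dimension $2d-2$.

\begin{Theorem}\label{thm:tail}
For all $d\geq2$, we have $\chi\big(\B_d;\lambda(\E'_d)\big)=1$.
\end{Theorem}

\begin{proof}
We prove the identity equivariantly. Let $u$ and $v$ be the values of $U$ and $P$ at the fixed point, so that $\{u,v\}=\{\Lambda_1,\Lambda_2\}$. The map $\ev$ is a locally trivial fibration. Hence, by~\eqref{eq:Eprime}, the coefficient of $Q^d$ in the restriction of $J^{\rm loc}$ to this point is
\[
\frac{1-u}{1-q}\,\chi\Big(\B_d;\lambda(\E_d')\frac{1-uL}{1-qL}\Big)
=\frac{1-u}{1-q}\bigg[\chi\big(\B_d;\lambda(\E'_d)\big)+(q-u)\,\chi\Big(\B_d;\frac{\lambda(\E'_d)L}{1-qL}\Big)\bigg].
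\]
Scalar matrices act trivially on $\B_d$ and on $L$. So each pole of the last Euler characteristic is a root of unity times a rational power of $v/u$, and $q=u$ is not a pole. Thus the number we want is the coefficient of $Q^d$ in the value of $J^{\rm loc}$ at $q=u$.

We compute this value from~\eqref{eq:J}. At $q=u$ the $d$th term of the sum becomes
\[
Q^d\,\frac{(uv;u)_d\,(Qv;u)_d}{(v;u)_d\,(u;u)_d}=Q^d\,\frac{1-vu^d}{1-v}\,\frac{(Qv;u)_d}{(u;u)_d}.
\]
By the $q$-binomial theorem,
\[
\Phi(z):=\sum_{d\geq0}z^d\frac{(Qv;u)_d}{(u;u)_d}=\Exp\Big(\frac{z(1-Qv)}{1-u}\Big).
\]
The sum in~\eqref{eq:J} therefore equals $\big(\Phi(Q)-v\Phi(uQ)\big)/(1-v)$, and the exponential factor equals $1/\Phi(uQ)$. Since $\Phi(Q)/\Phi(uQ)=\Exp(Q-Q^2v)=(1-Q^2v)/(1-Q)$, the product is
\[
\frac1{1-v}\Big(\frac{1-Q^2v}{1-Q}-v\Big)=\frac1{1-Q}+\frac{Qv}{1-v}.
\]
All of its coefficients with $d\geq2$ are equal to $1$.
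\end{proof}

\section{Blow-ups and del Pezzo surfaces}\label{Sec5}

In this section the theory is non-equivariant. Let $Y\subset\PP^N$ be a projective manifold of dimension~$n$, covered by lines of a homology class $\beta$, and assume that
\[
p:=c_1(Y)\cdot\beta-2\geq1 .
\]
Let $Z\subset Y$ be a connected submanifold of codimension $2$. Let $Z'$ be a submanifold disjoint from~$Z$, possibly empty or disconnected, whose components have codimension $\geq2$. Denote by $\rho\colon X\to Y$ the blow-up of $Z\cup Z'$, by $E$ the exceptional divisor over $Z$, and by $\gamma$ the class of a fiber of $E\to Z$. Let $\widetilde\beta$ be the lift of $\beta$ which has zero intersection with all exceptional divisors, and put
\[
\beta_d:=\widetilde\beta+(d-1)\gamma,\qquad h:=1-\rho^*\O(-1)\in K(X).
\]
Choose a general point $y\in Y$, and then a general linear subspace $\Pi_1\subset\PP^N$ of codimension $p$. Let $\Gamma$ be the family of lines of class $\beta$ in $Y$ which pass through $y$ and meet $\Pi_1$. We will see that $\Gamma$ is a curve, and that a finite number $\delta$ of its members meet $Z$.

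\begin{Theorem}\label{thm:blowup}
Suppose that each of these $\delta$ lines meets $Z\cup Z'$ in only one point. Then, with $h^p$ denoting the classical power,
\[
\rk\,(h^p\star h)_{\beta_d}=\delta\qquad\text{for all } d\geq2 .
\]
In particular, if $\delta>0$, then the quantum K-theory of $X$ is not finite.
\end{Theorem}

\begin{proof}
{\em General position.} All lines through $y$ are free, and evaluation maps are smooth at free curves~\cite[Section~II.3]{Kollar}. So the lines of class $\beta$ through $y$ form a smooth $p$-dimensional subvariety of the space $\PP^{N-1}$ of all lines through $y$. The curve $\Gamma$ is its section by a general subspace of codimension $p-1$, the projection of $\Pi_1$.

In the $(n+p+1)$-dimensional space of free lines with two marked points, $\ev_2^{-1}(Z)$ is smooth of codimension $2$. By generic smoothness, its fiber $W$ over $y$ under $\ev_1$ is empty or smooth of dimension $p-1$. Let $S\to\Gamma$ be the universal line. By Bertini's theorem applied to $W$,
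\begin{equation}\label{eq:reduced}
\text{the scheme } S\times_YZ\text{ is finite and reduced.}
\end{equation}
In particular, $\delta$ is finite, and none of the $\delta$ lines is tangent to $Z$. As $\dim W<p$, the subspace $\Pi_1$ does not contain the points where these lines meet $Z$. Choose finally a general hyperplane $\Pi_2$. Then on each of the $\delta$ lines $\ell$, the four points $\ell\cap\Pi_1$, $\ell\cap\Pi_2$, $y$ and $\ell\cap Z$ are distinct.

Let $M\subset X_{0,3,\beta_d}$ be the substack defined by the conditions
\[
\rho f(x_1)\in\Pi_1,\qquad\rho f(x_2)\in\Pi_2,\qquad\rho f(x_3)=y,
\]
with the induced obstruction theory. By Proposition~\ref{prop:constants} with $c=\O_y$, and by the compatibility of virtual structure sheaves with Gysin maps~\cite{Lee,Qu},
\begin{equation}\label{eq:rank}
\rk\,(h^p\star h)_{\beta_d}=\chi\big(M;\O^{\vir}_M\otimes L_3^{-1}\big).
\end{equation}
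Since $c_1(X)\cdot\beta_d=p+1+d$, the virtual dimension of $M$ is $d$.

\smallskip
{\em The points of $M$.} For a stable map $f$ in $M$, the composition $\rho f$ has degree one. So one component of the curve is mapped isomorphically to the proper transform $F$ of a line $\ell\in\Gamma$, and all others are mapped to fibers of $\rho$. As $E\cdot\beta_d=1-d<0$, some component lies in $E$, and by connectedness $\ell$ meets $Z$. Hence $\ell$ is one of the $\delta$ lines. The curve $F$ meets $E$ transversally at one point $\nu$, misses the other exceptional divisors, and has class $\widetilde\beta-\gamma$.

The images of $x_1,x_2,x_3$ are distinct from each other and from $\nu$. By stability, the three points lie on $F$, and the rest of the curve is a stable map $(D,\nu)$ of degree $d$ to the fiber of $E\to Z$ through~$\nu$. Thus $M$ contains $\delta$ disjoint copies of $\B_d$, and has no other points. On each copy $L_3$ is trivial.

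\smallskip
{\em The tangent spaces of $M$.} Consider a deformation of such a map over $\CC[\varepsilon]/\varepsilon^2$. Near $\nu$ the curve has the equation $xw=c\varepsilon$, where $x$ and $w$ are coordinates on $F$ and $D$. In a local trivialization, the pull-back of the canonical section of $\O(E)$ has the form $xg(x)+\varepsilon g_1$, where $g(0)\neq0$ and $g_1$ is regular. On $D\setminus\nu$ this section equals $\varepsilon\sigma$, where $\sigma$ is a section of $f^*\O(E)=f^*\O(-1)$ with the polar part $cg(0)/w$ at $\nu$. By~\eqref{eq:H0}, $\sigma=0$. Hence $c=0$, that is, the node persists, and the deformation of $D$ stays inside $E$.

The image of the node therefore moves inside $E$, so that the deformation of $(F,\nu)$ defines a tangent vector to $S\times_YZ$. This vector is zero by~\eqref{eq:reduced}. It follows that $F$ does not move, nor do its four special points. The deformation of $D$ then stays in the same fiber of $E\to Z$, and is a tangent vector to $\B_d$. Thus $M$ and the smooth substack $\B_d$ have the same tangent spaces, and $M$ is the disjoint union of $\delta$ copies of $\B_d$.

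\smallskip
{\em The obstruction bundle.} Since $M$ is smooth, $\O^{\vir}_M=\lambda({\rm Ob}^\vee)$, where the obstruction bundle has the class ${\rm Ob}=TM-T^{\vir}M$. The restriction of $TX$ to a fiber of $E\to Z$ is $T\PP^1+\O(-1)+\O^{n-2}$ in K-theory. Normalizing the node $\nu$, we obtain on $\B_d$
\[
T^{\vir}M=T\B_d-\E_d^\vee+L^{-1}+k\,\O .
\]
Here $L^{-1}\cong T_\nu F\otimes T_\nu D$ is the smoothing of the node, and the last term collects all the contributions which are constant along $\B_d$. Comparing ranks, $d=(2d-2)-(d-1)+1+k$, so $k=0$. By~\eqref{eq:Eprime}, ${\rm Ob}^\vee=\E_d-L=\E'_d$ in K-theory. According to Theorem~\ref{thm:tail}, each copy of $\B_d$ contributes $1$ to~\eqref{eq:rank}.
\end{proof}

\begin{Corollary}\label{cor:Pn}
Let $X$ be the blow-up of $\PP^n$, $n\geq2$, along a smooth center which has a connected component $Z$ of codimension $2$. Then $\rk\,(h^{n-1}\star h)_{\beta_d}=\deg Z$ for all $d\geq2$, and the quantum K-theory of $X$ is not finite.
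\end{Corollary}

\begin{proof}
Here $p=n-1$, and $\Gamma$ is the pencil of lines through a general point $y$ of a general plane. The plane meets the center in a finite set, with $\deg Z$ points on $Z$, and $y$ does not lie on a line joining two points of this set.
\end{proof}

This gives Fano counterexamples in every dimension $n\geq2$, for instance when the center is a linear subspace. It also applies to every Fano threefold obtained from $\PP^3$ by blowing up disjoint smooth curves.

\begin{Corollary}\label{cor:dP}
A smooth rational projective surface has finite quantum K-theory if and only if it is $\PP^2$ or an even Hirzebruch surface. In particular, a del Pezzo surface has finite quantum K-theory if and only if it is $\PP^2$ or $\PP^1\times\PP^1$.
\end{Corollary}

\begin{proof}
K-theoretic GW-invariants are deformation invariant~\cite{Lee}. Even Hirzebruch surfaces deform to $\PP^1\times\PP^1$, and the theories of $\PP^2$ and $\PP^1\times\PP^1$ are finite~\cite{ACT}. Every other rational surface deforms to the blow-up of $\PP^2$ at a non-empty set of distinct points, and Corollary~\ref{cor:Pn} applies.
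\end{proof}

\section{Toric manifolds}\label{Sec6}

In the equivariant theory it suffices to find one non-zero coefficient of a Laurent polynomial. This allows us to treat an arbitrary birational extremal ray, with no Fano assumption.

\begin{Theorem}\label{thm:toric}
Let $X$ be a projective toric manifold with the dense torus $\TT$. The $\TT$-equivariant quantum K-theory of $X$ is finite if and only if $X$ is a product of projective spaces.
\end{Theorem}

\begin{proof}
Products of projective spaces are covered by~\cite{ACT}. If $X$ is not such a product, then some toric divisor is not nef~\cite[Proposition~5.3]{FS}, and so it is negative on an extremal ray of the cone of curves. Let $\varphi\colon X\to X'$ be the contraction of this ray, and $B$ the intersection of all toric divisors which are negative on it. By~\cite{Reid,Casagrande}, $B$ is the exceptional locus of $\varphi$, and $B\to\varphi(B)$ is a bundle of projective spaces. The class $\gamma$ of a line in a fiber spans the ray. The normal bundle $N$ of $B$ restricts to each fiber as a sum of negative line bundles.

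Let $H$ be the pull-back of an ample divisor on $X'$. Among the irreducible invariant curves which meet $B$ but do not lie in it, choose a curve $F$ of minimal $H$-degree. This degree is positive. The curve joins a fixed point $\alpha\in B$ to a fixed point $s\notin B$. Let $\Pi\subset B$ be the fiber of $\varphi$ through $\alpha$. By Proposition~\ref{prop:constants}, it suffices to prove that
\[
n_d:=\big\lan\O_s,\O_\Pi,\O_sL^{-1}\big\ran_{0,3,F+d\gamma}\neq0\qquad\text{for all } d\geq1 .
\]

We apply virtual localization~\cite{Qu}. A fixed stable map can contribute only if it sends $x_1,x_3$ to~$s$ and $x_2$ to $\Pi$. Its image then contains an invariant curve $F'$ which meets $B$ and does not lie in it. By the minimality of $H\cdot F$, the curve $F'$ is covered once, and all other non-constant components lie in fibers of $B\to\varphi(B)$. Hence $F'$ joins $s$ to a fixed point $\alpha'\in\Pi$.

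We claim that $F'=F$. Otherwise $s,\alpha,\alpha'$ are pairwise adjacent vertices of the moment polytope. The polytope is simple, so they span a triangular face. In the corresponding invariant $\PP^2$, the curve $F$ is homologous to the line of class $\gamma$ through $\alpha$ and $\alpha'$, which contradicts $H\cdot F>0$.

Thus the curve consists of a contracted component carrying $x_1$, $x_3$ and one node, of the curve~$F$, and of a stable map attached at $\alpha$. The latter is a fixed point of the smooth stack
\[
\G_d:=\ev_1^{-1}(\alpha)\subset\Pi_{0,2,d},
\]
whose first marked point is the node and whose second one is $x_2$. The cotangent line at $x_3$ is equivariantly trivial. Let $w$ be the character of $T^*_\alpha F$, and put $\E:=(R^1\pi_*f^*N)^\vee$ on $\G_d$. Normalizing the two nodes on $F$, we find the virtual tangent space in the form
\[
T\G_d-\E^\vee+w^{-1}L_1^{-1}+V,\qquad V=H^0(F;TX)-H^1(F;TX)-N_\alpha+T_sF-1 .
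\]
The virtual representation $V$ does not contain the trivial character. Indeed, $H^0(F;TF)$ contains it once, and this copy is canceled by the term $-1$, the automorphism of $(F,s,\alpha)$. The normal bundle of $F$ contributes none, because the tangent weights at $\alpha$ are linearly independent.

Summing over the fixed loci of $\G_d$, and using localization on $\G_d$ in the opposite direction, we obtain
\[
n_d=C\cdot\chi_\TT\bigg(\G_d;\frac{\lambda(\E)\,\lambda(\ev_2^*N^\vee)}{1-wL_1}\bigg),\qquad
C=\frac{\lambda(T_s^*X)^2\,\lambda\big(T^*_{\varphi(\alpha)}\varphi(B)\big)}{\lambda(V^\vee)}\neq0 .
\]
The torus has a one-parameter subgroup which fixes $B$ pointwise and acts on $N^\vee$ by a scalar $z$. It acts trivially on $\G_d$ and $L_1$, and by the same scalar on $\E$ and $w$. Translate the argument of $\chi_\TT$ by this subgroup and expand in powers of $z$. The constant term is $\chi_\TT(\G_d;\O)$. It equals $1$, since the coarse space of $\G_d$ is projective, irreducible and unirational, with quotient singularities. Hence $n_d\neq0$.
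\end{proof}

\begin{Remark}
Theorem~\ref{thm:toric} does not imply Corollary~\ref{cor:dP}, even for toric surfaces, because the Laurent polynomials $n_d$ may vanish at the identity of $\TT$. For example, the theory of the second Hirzebruch surface is finite, but its equivariant theory is not.
\end{Remark}

\section{Complete intersections}\label{Sec7}

The examples above all come from birational contractions. We now show that finiteness can also fail in Picard rank one, and that it can hold for non-homogeneous manifolds.

Let $X\subset\PP^{N-1}$ be a smooth complete intersection of dimension $n=N-1-r\geq3$ and of degrees $l_1,\dots,l_r\geq2$, where $r\geq1$. In this section $P=\O_X(-1)$, and $\sigma:=\sum_il_i^2$.

\begin{Theorem}\label{thm:ci}
{\rm (a)} If $\sigma=N$, then $X$ is a Fano manifold of index $2k$, where $k=\sum_i\binom{l_i}2\geq2$, and
\[
P\star P^{k-1}=\frac{P^k}{1-Q}.
\]

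{\rm (b)} If $3\sigma\leq N$ and $n$ is odd, then the quantum K-theory of $X$ is finite.
\end{Theorem}

For example, $P\star P=P^2/(1-Q)$ on an intersection of two quadrics in $\PP^7$, and $P\star P^2=P^3/(1-Q)$ on a cubic in $\PP^8$.

We need two known facts. First, by a theorem of Givental and Tonita~\cite{GT}, for $\sigma\leq N$
\begin{equation}\label{eq:Jci}
J=\sum_{d\geq0}J_dQ^d,\qquad J_d=\frac{\prod_i(qP^{l_i};q)_{l_id}}{(qP;q)_d^N}.
\end{equation}
It is enough to know this after the push-forward to $\PP^{N-1}$. Indeed, $J$ is monodromy invariant, so its coefficients lie in the span of the powers of $P$, where the push-forward is injective. As $q\to\infty$,
\begin{equation}\label{eq:growth}
J_d=(-1)^{(N-\sum l_i)d}P^{(\sigma-N)d}q^{-e_d}\big(1+O(q^{-1})\big),\qquad
e_d=\frac{(N-\sigma)d^2+(N-\sum l_i)d}2 .
\end{equation}

Second, by~\cite{GT} and~\cite[Section~2]{IMT}, there is an operator $\sA\in\operatorname{End}K(X)[q][[Q]]$ such that
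\[
Pq^{Q\partial_Q}\circ\sT=\sT\circ\sA\,q^{Q\partial_Q},
\]
and $\sA|_{q=1}$ commutes with all quantum multiplications. Put $a_0=1$ and $a_{j+1}=\sA\,q^{Q\partial_Q}a_j$. Then
\[
W_j:=\sum_{d\geq0}q^{jd}P^jJ_dQ^d=\sT(a_j).
\]
Since $\sT|_{q=\infty}$ is the identity, we have the following principle: {\em if $a\in K(X)[q][[Q]]$, and $\sT(a)$ has a limit as $q\to\infty$, then $a$ is equal to this limit.}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
(a) The index is $N-\sum l_i=2k$, and $k=1$ would mean that $X$ is a quadric surface. By~\eqref{eq:growth}, $J_d=q^{-kd}(1+O(q^{-1}))$. The principle gives $a_j=P^j$ for $j<k$, and $a_k=P^k\sum_{d\geq0}Q^d$. In particular $\sA(1)=P$, so that $\sA|_{q=1}=P\star$. Therefore $P\star P^{k-1}=\sA(P^{k-1})=a_k$.

(b) As $n$ is odd, the classes $1,P,\dots,P^n$ form a basis of $K(X)$. We have $e_d\geq Nd(d+1)/3$. So for $j\leq n$, the terms of $W_j$ with $d\geq2$ vanish at $q=\infty$. The expansion at $q=\infty$ of the term $q^jP^jJ_1$ involves only monomials $q^aP^b$ with $a\leq b\leq j+\sigma-N$. Hence its polynomial part has the form $\sum_ic_{ji}(q)P^i$, where $0\leq i<\min(j,\sigma)$ and $\deg c_{ji}<\sigma$. This part is zero for $j=1$.

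For $d\geq1$, the coefficient of $Q^d$ in $c_{ji}W_i$ has degree less than $\sigma(d+1)-e_d\leq0$ in $q$. Thus $W_j-Q\sum_ic_{ji}W_i$ tends to $P^j$, and the principle gives
\[
P^j=a_j-Q\sum_{i<j}c_{ji}(q)\,a_i,\qquad 0\leq j\leq n .
\]
In particular $a_1=P$, so that $a_j|_{q=1}$ is the quantum power $P^{\star j}$. The classical and the quantum powers of $P$ with exponents $\leq n$ therefore span the same $\QQ[Q]$-module.

It remains to see that this module is closed under $P\star$. By~\eqref{eq:Jci} and the relation $(1-P)^{n+1}=0$,
\[
\big(1-Pq^{Q\partial_Q}\big)^{n+1}J=Q\,G\big(qPq^{Q\partial_Q}\big)J,\qquad
G(x)=\prod_i\bigg(\frac{1-x^{l_i}}{1-x}\prod_{m=1}^{l_i-1}\big(1-q^{-m}x^{l_i}\big)\bigg).
\]
The polynomial $G$ has degree $\sigma-r\leq n$. Applying $\sT^{-1}$ and setting $q=1$, we obtain a relation (cf.~\cite{HK}) which expresses $P^{\star(n+1)}$ as a $\QQ[Q]$-linear combination of the lower quantum powers.
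\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT}
Anderson D., Chen L., Tseng H.-H., On the finiteness of quantum K-theory of a homogeneous space (with an appendix by H.~Iritani), \textit{Int. Math. Res. Not.} (2022), arXiv:1804.04579.

\bibitem{BCMP1}
Buch A.S., Chaput P.-E., Mihalcea L.C., Perrin N., Finiteness of cominuscule quantum K-theory, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{46} (2013), arXiv:1011.6658.

\bibitem{BCMP2}
Buch A.S., Chaput P.-E., Mihalcea L.C., Perrin N., Rational connectedness implies finiteness of quantum K-theory, \textit{Asian J. Math.} \textbf{20} (2016).

\bibitem{BM}
Buch A.S., Mihalcea L.C., Quantum K-theory of Grassmannians, \textit{Duke Math. J.} \textbf{156} (2011), arXiv:0810.0981.

\bibitem{Casagrande}
Casagrande C., Contractible classes in toric varieties, \textit{Math. Z.} \textbf{243} (2003).

\bibitem{FS}
Fujino O., Sato H., Smooth projective toric varieties whose nontrivial nef line bundles are big, \textit{Proc. Japan Acad. Ser. A} \textbf{85} (2009), arXiv:0810.4279.

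\bibitem{WDVV}
Givental A., On the WDVV equation in quantum K-theory, \textit{Michigan Math. J.} \textbf{48} (2000).

\bibitem{perm5}
Givental A., Permutation-equivariant quantum K-theory V. Toric $q$-hypergeometric functions, arXiv:1509.03903.

\bibitem{perm8}
Givental A., Permutation-equivariant quantum K-theory VIII. Explicit reconstruction, arXiv:1510.06116.

\bibitem{perm11}
Givental A., Permutation-equivariant quantum K-theory XI. Quantum Adams--Riemann--Roch, arXiv:1711.04201.

\bibitem{GT}
Givental A., Tonita V., The Hirzebruch--Riemann--Roch theorem in true genus-0 quantum K-theory, in Symplectic, Poisson, and Noncommutative Geometry, \textit{MSRI Publ.} \textbf{62} (2014), arXiv:1106.3136.

\bibitem{GY}
Givental A., Yan X., Quantum K-theory of Grassmannians and non-abelian localization, \textit{SIGMA} \textbf{17} (2021), 018, arXiv:2008.08182.

\bibitem{GW}
Gonz\'alez E., Woodward C., Quantum Kirwan for quantum K-theory, arXiv:1911.03520.

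\bibitem{HK}
Huq-Kuruvilla I., Relations in twisted quantum K-rings, arXiv:2406.00916.

\bibitem{IMT}
Iritani H., Milanov T., Tonita V., Reconstruction and convergence in quantum K-theory via difference equations, \textit{Int. Math. Res. Not.} (2015), arXiv:1309.3750.

\bibitem{Kato}
Kato S., Loop structure on equivariant K-theory of semi-infinite flag manifolds, arXiv:1805.01718.

\bibitem{KLS}
Ke H.-Z., Li C., Song J., Towards small quantum Chern character, arXiv:2507.12333.

\bibitem{Kollar}
Koll\'ar J., Rational curves on algebraic varieties, Springer, Berlin, 1996.

\bibitem{Lee}
Lee Y.-P., Quantum K-theory. I. Foundations, \textit{Duke Math. J.} \textbf{121} (2004).

\bibitem{Qu}
Qu F., Virtual pullbacks in K-theory, \textit{Ann. Inst. Fourier} \textbf{68} (2018).

\bibitem{Reid}
Reid M., Decomposition of toric morphisms, in Arithmetic and Geometry, Vol.~II, \textit{Progr. Math.} \textbf{36}, Birkh\"auser, Boston, 1983.

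\end{thebibliography}

\end{document}
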